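\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Rat}{\mathbb Q}
\newcommand{\Real}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Comparing Discounted-Sum Automata with Different Choice Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a discounted-sum automaton with multiple discount factors (NMDA), every transition carries its own discount factor. Boker and Hefetz proved that containment of integral NMDAs is undecidable, and that it is decidable for tidy NMDAs that share a choice function. They left two cases open: strict containment on infinite words, and tidy NMDAs with different choice functions.

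We settle the first case. Strict and non-strict containment, on finite and infinite words, are undecidable already for the discount factors $2$ and $4$, when a fixed deterministic automaton is compared with the minimum of two deterministic ones.

For the second case, we prove that all four containment problems of an arbitrary integral NMDA in a tidy NMDA are decidable whenever the ratios between their discount factors generate a group of rank at most two. This covers all such pairs with at most three discount factors. Here the extremal words need not be ultimately periodic, and the termination of our algorithm rests on an irrationality theorem. Higher rank remains open in general.
\end{abstract}

\maketitle

\section{Introduction}

Discounting makes an event count less the later it occurs. The rate of discounting may depend on the state of a system and on its actions, and an implementation need not use the rates of its specification. It is therefore natural to compare automata that discount the same word in different ways.

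Nondeterministic discounted-sum automata (NDAs) with one integral discount factor can be determinized and compared \cite{BH14}. Boker and Hefetz \cite{BH25} studied \emph{integral NMDAs}, which have an integral discount factor on each transition. They proved that non-strict containment is undecidable on finite and infinite words, and that strict containment is undecidable on finite words. They also introduced \emph{tidy} NMDAs, in which the discount factor is a function, the \emph{choice function}, of the prefix read. Containment of tidy NMDAs with the same choice function is in PSPACE. They asked about strict containment of integral NMDAs on infinite words, and about containment of tidy NMDAs with different choice functions.

We first show that strict containment on infinite words is undecidable (Theorem~\ref{thm:undec}). The reduction handles all four containment problems. It needs only two discount factors, and the only nondeterminism is a choice between two initial states. Both numbers are optimal.

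Our main result is that containment is decidable for a large family of pairs with different choice functions (Theorem~\ref{thm:main}). Only the containing automaton has to be tidy. It suffices that, in each strongly connected component of the product, the ratios between the two accumulated discount factors of the cycles generate a group of rank at most two, or lie on one side of~$1$. For example, this holds if the automata have at most three discount factors altogether, if all their factors have the form $2^i3^j$, or if both are time oriented.

The algorithm is a simple search with a pumping rule. The difficulty is to prove that it terminates. Already for two single-state automata with the factors $2$, $3$ and $5$, the minimal difference between their values can be irrational (Example~\ref{exa:irr}). Numerical approximation gives the sign of such a minimum, provided that it is not zero. We show that the optimal paths that escape the pumping rule are governed by an irrational rotation of a circle, and that their values are never rational.

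We do not settle the question for arbitrary pairs of choice functions. On every input our algorithm is correct if it halts, and it halts unless the infimum of the difference is exactly zero.

Section~\ref{sec:def} recalls the definitions and Section~\ref{sec:undec} gives the undecidability results. Section~\ref{sec:tidy} presents the algorithm. Its termination is proved in Sections~\ref{sec:structure} and~\ref{sec:rational}, and Section~\ref{sec:concl} lists the remaining questions.

\subsection*{Related work}
Closest to our main result, besides \cite{BH25}, is \cite{BH23}, which compares two integral NDAs with different constant discount factors. There, one discounted sum eventually dominates the other, so the two can be optimized in turn. We use this idea whenever the ratio between the accumulated factors is very large or very small. The new case is a ratio that oscillates forever in a bounded range. Objectives with different constant factors are also studied for Markov decision processes \cite{CFW13}. Non-integral factors raise separate open problems; see \cite{Bok26}.

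The values that we encounter are relatives of Hecke--Mahler series, whose transcendence and linear independence are studied in \cite{LP77,BL22,LOW22}. The division into bounded and unbounded partial quotients is customary in that literature. In our series the digits and the bases both vary, and are driven by a finite extension of a rotation. We follow the plan of Mahler's method in several variables. Lemma~\ref{lem:free} plays the role of the lifting theorem of Adamczewski and Faverjon \cite{AF20}, without a functional equation. Lemma~\ref{lem:embed} is a vanishing result of the kind that Corvaja and Zannier \cite{CZ05} derive from the Subspace Theorem.

\section{Discounted-Sum Automata and Their Comparison}\label{sec:def}

An \emph{integral NMDA} $\A$ is a complete nondeterministic automaton without an acceptance condition, in which each transition $t$ has a rational weight $\gamma(t)$ and an integral discount factor $\rho(t)\ge2$. The value of a finite or infinite run $t_0t_1\cdots$ is
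\[
\sum_{n}\frac{\gamma(t_n)}{\rho(t_0)\cdots\rho(t_{n-1})},
\]
and $\A(w)$ is the least value of a run on $w$. Finite words are assumed to be nonempty. A deterministic NMDA is a \emph{DMDA}. We write $[i..j]$ for $\{i,\dots,j\}$.

The \emph{strict} and \emph{non-strict containment} problems of $\A$ in $\B$ ask whether $\A(w)>\B(w)$, respectively $\A(w)\ge\B(w)$, for all words $w$. Each has a version for finite words and one for infinite words, giving four problems.

An integral NMDA is \emph{tidy}, with \emph{choice function} $\theta$, if the last transition of every run on a finite word $u$ has discount factor $\theta(u)$. It is \emph{letter oriented} if $\theta(u)$ depends only on the last letter of $u$, and \emph{time oriented} if it depends only on $|u|$. By \cite[Sections 4.1 and 4.2]{BH25}, a tidy NMDA can be effectively turned into an equivalent DMDA with the same choice function, and every choice function is computed by a finite transducer.

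\section{Arbitrary Integral NMDAs}\label{sec:undec}

The reduction of \cite{BH25} verifies a computation when it halts. For strict containment on infinite words, we need to verify a computation that never halts. We compare the input with two shifted copies of itself. One copy predicts the next counter values, and detects a value that is too small. The other reconstructs the previous counter values, and detects a value that is too large.

\begin{thm}\label{thm:undec}
There is a two-state DMDA $\D$ over two letters, with discount factors in $\{2,4\}$, such that all four containment problems of $\D$ in $\N=\min(\D_1,\D_2)$ are undecidable, for given DMDAs $\D_1,\D_2$ with discount factors in $\{2,4\}$.
\end{thm}

\begin{proof}
We reduce from the halting problem of two-counter machines \cite{Min67}. By adding idle steps, we may assume that the machine $\M$ alternates between its counters. In step $i$ it tests counter $i\bmod 2$ for zero, and accordingly adds $d_i\in\{-1,0,1\}$ to it and changes its state. A zero counter is never decremented, and the halting state is absorbing. Until $\M$ halts, the tested values satisfy $n_0=n_1=0$ and $n_{i+2}=n_i+d_i$.

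\emph{The encoding.} We read a word over $\{a,\#\}$ as $a^{n_0}\#{*}\,a^{n_1}\#{*}\cdots$, where $*$ is an arbitrary letter that is ignored. If there are finitely many separators $\#{*}$, as in a finite word, the last entry of the sequence $(n_i)$ is taken to be $\infty$. For such sequences, allowing also entries $-1$, let
\[
V(n_0,n_1,\dots)=\sum_i 2^{-(n_0+\dots+n_i+3i)} .
\]
Each term is at most a quarter of the preceding one. Since $\frac12\cdot\frac43<1$, the function $V$ is strictly decreasing in the lexicographic order.

A finite automaton can follow the control of $\M$, using $n_i$ for the test of step $i$. This defines $d_i$ on every input, and we put $d'_i=d_i$. In the halting state we instead let $(d_i,d'_i)$ be a fixed pair, chosen below. The automata compute
\begin{align*}
\D(w)&=V(n_0,n_1,n_2,\dots),\\
\D_1(w)&=V(0,0,n_0+d_0,n_1+d_1,\dots),\\
\D_2(w)&=V(n_2-d'_0,n_3-d'_1,\dots)\qquad\text{if }n_0=n_1=0 .
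\end{align*}
All three read the letters of $a^{n_i}$ with weight $0$ and factor $2$. On a separator, the weight is placed on $\#$, and the two letters provide a total factor of $4$, $8$ or $16$.
\begin{itemize}
\item $\D$ reads each separator with weight $1$ and factor $8$.
\item $\D_1$ reads separator $i$ with weight $2^{-6-d_i}$ and factor $2^{3+d_i}$. It adds $\frac98$ to the weight of its first transition.
\item $\D_2$ reads separators $0$ and $1$ with weight $0$ and factor $8$, and separator $i+2$ with weight $2^{6+d'_i}$ and factor $2^{3-d'_i}$. As an exception, on a letter of $a^{n_0}$ or $a^{n_1}$ it moves with weight $-1$ to a sink of weight $0$.
\end{itemize}
If $(n_0,n_1)\ne(0,0)$ then $\D_2(w)<\D(w)$. Otherwise, suppose that $d_j=d'_j$ and $n_{j+2}=n_j+d_j$ for all $j<i$. The monotonicity of $V$ gives:
\begin{enumerate}
\item if $n_{i+2}<n_i+d_i$, then $\D_1(w)<\D(w)$;
\item if $n_{i+2}>n_i+d'_i$, then $\D_2(w)<\D(w)$;
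\item if $n_i+d_i<n_{i+2}<n_i+d'_i$, then $\N(w)>\D(w)$.
\end{enumerate}
Hence $\N(w)<\D(w)$ if $w$ deviates from the computation of $\M$ before it halts. If $w$ correctly encodes an infinite computation, then $\N(w)=\D(w)$.

\emph{Strict containment on infinite words.} Use $(d_i,d'_i)=(1,0)$ in the halting state. Then (1) or (2) applies when this state is first reached. So $\N<\D$ on all infinite words iff $\M$ halts.

\emph{The other three problems.} Use $(d_i,d'_i)=(-1,1)$ in the halting state. If $\M$ halts, (3) gives both finite and infinite words with $\N(w)>\D(w)$. Otherwise, $\N<\D$ on all finite words and $\N\le\D$ on all infinite words.
\end{proof}

With a single discount factor, or with a single DMDA in place of $\N$, the problems become decidable by Corollary~\ref{cor:cases}. For non-strict containment, any two factors suffice for undecidability.

\begin{prop}\label{prop:pair}
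For all integers $2\le\lambda<\mu$, non-strict containment of NMDAs with discount factors in $\{\lambda,\mu\}$ is undecidable, on both finite and infinite words.
\end{prop}

\begin{proof}
It is undecidable whether a finite automaton $\mathcal W$ with integer weights has, on every word, an accepting run of total weight at most $0$ \cite{Kro94,ABK22}. Let $\mathcal W$ be complete, with weights in $[-k..k]$, $k\ge1$. Add a letter $\$$, and cut the input into blocks of $2k$ letters, of which only the first is used.

A DMDA $\D$ discounts each block by $\lambda^k\mu^k$. An NMDA $\N$ simulates $\mathcal W$, and discounts a block by $\lambda^{k-j}\mu^{k+j}$ for a transition of weight $j$. All weights are $0$, except on the first $\$$ that starts a block. There $\D$ has weight $-\frac{\lambda+\mu}{2\mu}$, and $\N$ has weight $-1$ if its state is accepting.

Without such a $\$$, both values are $0$. Otherwise, let $j\le\infty$ be the least weight of an accepting run on the word simulated before it. Then $\N(w)\le\D(w)$ iff $(\lambda/\mu)^j\ge\frac{\lambda+\mu}{2\mu}$, that is, iff $j\le0$.
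\end{proof}

\section{Tidy NMDAs with Different Choice Functions}\label{sec:tidy}

We reduce containment to finding the sign of a minimum over the paths of a graph, and give an algorithm for that problem.

\subsection{The product graph}

A \emph{double graph} is a finite directed multigraph without dead ends, in which each edge $e$ has weights $a(e),b(e)\in\Int$ and integral discount factors $P(e),Q(e)\ge2$. We extend $P$ and $Q$ multiplicatively to finite paths, and call $\kappa(u)=P(u)/Q(u)$ the \emph{ratio} of a path $u$. For a finite or infinite path $\pi=e_0e_1\cdots$ and $r>0$, let
\[
x(\pi)=\sum_n\frac{a(e_n)}{P(e_0\cdots e_{n-1})},\qquad
y(\pi)=\sum_n\frac{b(e_n)}{Q(e_0\cdots e_{n-1})},\qquad
\val_r(\pi)=x(\pi)+r\,y(\pi).
\]
We write $z(\pi)=(x(\pi),y(\pi))$ and $\val=\val_1$. Both $|x|$ and $|y|$ are at most $U$, where $U$ is twice the largest absolute value of a weight. A \emph{cycle} is a nonempty closed path, not necessarily simple.

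Consider an integral NMDA $\A$ and a tidy NMDA $\B$. Determinize $\B$, and multiply all weights by a common denominator. The double graph $G(\A,\B)$ is the reachable part of the product of the two automata. Here $a,P$ are the weights and factors of $\A$, and $-b,Q$ are those of $\B$. We add a \emph{root}, with no incoming edges, that has a copy of each edge leaving an initial pair of states. Up to the scaling, the minimum of $\A-\B$ on infinite words is the minimum of $\val$ on infinite paths from the root.

\begin{defi}
A double graph is \emph{narrow} if in each strongly connected component the ratios of the cycles generate a subgroup of $(\Rat_{>0},\cdot)$ of rank at most two, or are all at least~$1$, or are all at most~$1$.
\end{defi}

\begin{thm}\label{thm:main}
All four containment problems of an integral NMDA $\A$ in a tidy NMDA $\B$ are decidable when $G(\A,\B)$ is narrow.
\end{thm}

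\begin{cor}\label{cor:cases}
All four containment problems of an integral NMDA $\A$ in a tidy NMDA $\B$ are decidable in each of the following cases.
\begin{enumerate}
\item $\A$ and $\B$ have at most three different discount factors altogether.
\item There are integers $\lambda,\mu$ such that all discount factors have the form $\lambda^i\mu^j$.
\item Both automata are letter oriented, over two letters.
\item Both are tidy, and one choice function is pointwise at most the other.
\item Both are time oriented.
\end{enumerate}
\end{cor}

\begin{proof}
In (1)--(3), the ratios of the edges generate a group of rank at most two. In (4), they lie on one side of $1$. In (5), the two sequences of factors are ultimately periodic, with a common period $p$. Let $\kappa_0$ be the ratio accumulated along a period. A reachable cycle $c$ can be repeated at will, so $\kappa(c)^p=\kappa_0^{|c|}$. Thus all cycle ratios lie on one side of $1$.
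\end{proof}

\subsection{Optimal paths and reducible cycles}

For a finite path $u$ and a continuation $\pi$,
\begin{equation}\label{eq:split}
\val_r(u\pi)=\val_r(u)+\frac{\val_{r\kappa(u)}(\pi)}{P(u)} .
\end{equation}
Accordingly, a \emph{configuration} is a pair $(q,r)$ of a vertex and a positive real, and a path $u$ from $q$ to $q'$ leads from $(q,r)$ to $(q',r\kappa(u))$.

Let $f_q(r)$ be the minimum of $\val_r$ on the infinite paths from $q$, which exists by compactness. A path that attains it is \emph{optimal at $(q,r)$}. A finite path $u$ from $q$ to $q'$ is optimal at $(q,r)$ if its \emph{slack}
\[
\val_r(u)+\frac{f_{q'}(r\kappa(u))}{P(u)}-f_q(r),
\]
which is always nonnegative, is zero. By \eqref{eq:split}, a finite or infinite path is optimal iff each of its edges is optimal at the configuration in which it is taken.

The function $f_q$ is concave and continuous, being a finite-valued minimum of affine functions. If it is affine around $r$, then for every path $\pi$ optimal at $(q,r)$, the pair $z(\pi)$ consists of the coefficients of this affine function. Indeed, the line $r'\mapsto\val_{r'}(\pi)$ lies above $f_q$ and touches it at $r$.

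Let $x_q$ and $y_q$ be the minima of $x$ and of $y$ on the infinite paths from $q$. These are values of one-player discounted games, and so are computable rationals \cite{And06}.

\begin{defi}
A cycle $c$ from $q$ to $q$ is \emph{reducible} if $\kappa(c)=1$, or $\kappa(c)>1$ and $y(c^\omega)=y_q$, or $\kappa(c)<1$ and $x(c^\omega)=x_q$.
\end{defi}

\begin{lem}\label{lem:pump}
Let $vc\pi$ be an infinite path in which $c$ is a reducible cycle, and let $\eta=1/\max(P(c),Q(c))$. Then
$\val(vc\pi)\ge(1-\eta)\val(vc^\omega)+\eta\val(v\pi)$.
\end{lem}

\begin{proof}
Put $\Delta_x=(x(\pi)-x(c^\omega))/P(v)$ and $\Delta_y=(y(\pi)-y(c^\omega))/Q(v)$. Then
\[
\val(v\pi)-\val(vc^\omega)=\Delta_x+\Delta_y,\qquad
\val(vc\pi)-\val(vc^\omega)=\frac{\Delta_x}{P(c)}+\frac{\Delta_y}{Q(c)} .
\]
If $P(c)>Q(c)$ then $\Delta_y\ge0$, and if $P(c)<Q(c)$ then $\Delta_x\ge0$. In all cases the second difference is at least $\eta$ times the first.
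\end{proof}

The following theorem is the core of the paper. It is proved in Sections~\ref{sec:structure} and~\ref{sec:rational}.

\begin{thm}\label{thm:key}
In a narrow double graph, every infinite path that is optimal at a configuration $(q,1)$ and has a rational value contains a reducible cycle.
\end{thm}

\begin{exa}\label{exa:irr}
Let $\A$ and $\B$ have one state each, over the letters $\mathtt a,\mathtt b$. In $\A$, the weights of these letters are $0,1$ and their factors are $3,3$. In $\B$, the weights are $-1,0$ and the factors are $2,5$. The ratios are $\frac32$ and $\frac35$, so no cycle has ratio $1$. Only $\mathtt a^\omega$ minimizes $x$ and only $\mathtt b^\omega$ minimizes $y$, so no cycle is reducible. By Theorem~\ref{thm:key}, the minimum of $\A-\B$ is irrational. In particular, no ultimately periodic word attains it.
\end{exa}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
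\emph{Infinite words.} We need the sign of the minimum $m$ of $\val$ on the infinite paths from the root. Explore the tree of finite paths from the root, breadth first. A path $u$ is made a leaf, and is given a sign in $\{-1,0,1\}$, in either of two cases.
\begin{enumerate}
\item[(a)] $|\val(u)|>U/P(u)+U/Q(u)$. Its sign is that of $\val(u)$, which is shared by all its continuations.
\item[(b)] $u=vc$ for a reducible cycle $c$. Its sign is that of the rational number $\val(vc^\omega)$.
\end{enumerate}
If several options apply, choose any. Stop when a negative leaf is found or the tree is exhausted, and output the least sign found.

The sign of a leaf is the sign of some infinite path, so it is at least the sign of $m$. A leaf on an optimal path has exactly the sign of $m$. This is clear in case (a). In case (b), Lemma~\ref{lem:pump} gives $m\ge(1-\eta)\val(vc^\omega)+\eta m$, and so $\val(vc^\omega)=m$. Hence the output is correct.

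An infinite path that meets no leaf has value $0$ and contains no reducible cycle. If $m<0$, an optimal path therefore meets a negative leaf. If $m>0$, every infinite path meets a leaf. If $m=0$, a path that meets no leaf would be optimal, contradicting Theorem~\ref{thm:key}. In the last two cases the tree is finite by K\"onig's lemma. So the algorithm terminates.

\emph{Finite words.} Add a sink, with an edge into it from every vertex other than the root, including the sink itself. These edges have $a=b=0$ and $P=Q=2$, so the graph remains narrow. Now $m$ is the infimum of $\val$ on the nonempty finite paths from the root of the original graph. Run the algorithm on the new graph. The sign of $m$ decides non-strict containment, and also strict containment unless $m=0$.

If $m=0$, we must decide whether one of these finite paths has value $0$. Let $u$ be a shortest such path. If $u=vcv'$ with $c$ reducible, Lemma~\ref{lem:pump} gives $\val(vv')=0$. This contradicts minimality, as $v$ is nonempty. No prefix of $u$ satisfies (a) either. Thus $u$ is a node of the finite tree, and it suffices to inspect these nodes.
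\end{proof}

\section{The Structure of Optimal Paths}\label{sec:structure}

We show that an optimal path with no reducible cycle keeps meeting a path that is generated by a rotation. Intuitively, when the ratios have rank two, the configurations with bounded $r$ form a strip in a planar lattice. The optimal edges in the strip have a narrowest passage, which recurs at bounded intervals. Between two such passages, optimal paths can be chosen so that they permute the points of the passage.

\subsection{Rotation schemes}

Half-open intervals are always closed on the left.

\begin{defi}
A \emph{rotation scheme} in a double graph consists of:
\begin{itemize}
\item reals $\alpha$ and $\beta>0$, linearly independent over $\Rat$, with $\ee^\alpha,\ee^\beta\in\Rat$;
\item a half-open interval $J$ of length less than $\beta$, also viewed as an arc of $\Real/\beta\Int$;
\item \emph{gates} $(q_i,g_i)$ for $i\in[1..k]$, where $q_i$ is a vertex and $g_i\in\Rat_{>0}$;
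\item for each $s\in J$, a permutation $\tau_s$ of $[1..k]$ and nonempty paths $u_{s,1},\dots,u_{s,k}$. These are constant on each part of a finite partition of $J$ into half-open intervals.
\end{itemize}
Let $s'\in J$ be the first return of $s$ under the rotation by $\alpha$, and let $j=\tau_s(i)$. We require that $u_{s,i}$ is optimal at the \emph{gate configuration} $(q_i,g_i\ee^s)$ and leads to $(q_j,g_j\ee^{s'})$.

The \emph{lane} from $(s,i)$ is the infinite path $u_{s,i}\,u_{s',j}\cdots$. It is optimal at $(q_i,g_i\ee^s)$.
\end{defi}

\begin{lem}\label{lem:scheme}
Consider a strongly connected double graph whose cycle ratios generate a group of rank two. Let $\pi$ be an optimal path whose configurations $(q_n,r_n)$ are pairwise distinct, with $|\log r_n|$ bounded. Then there are a rotation scheme and a lane of it that shares infinitely many of its gate configurations with $\pi$.
\end{lem}

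\begin{proof}
\emph{The strip.} Let $\ee^\alpha,\ee^\beta$ generate the group, with $\beta>0$. For each vertex $q$, let $\varphi_q$ be the ratio of some path from a fixed vertex to $q$. We describe a configuration $(q,r)$ by $q$ and $t=\log(r/\varphi_q)$. Closing paths into cycles shows that an edge $e$ adds to $t$ a number $m_e\alpha+m'_e\beta$, with integers $m_e,m'_e$. Let $B\ge1$ bound all $|m_e|$, and let $\Theta$ bound the numbers $|t_n|$ along $\pi$.

For $s\in\Real$, define a graph $\mathcal G_s$. Its vertices are the triples $(q,t,m)$ with $m\in\Int$, $|t|\le\Theta$ and $t\equiv s+m\alpha\pmod\beta$. Each edge $e$ from $q$ to $q'$ that is optimal at $(q,\varphi_q\ee^t)$ gives an edge from $(q,t,m)$ to $(q',t+m_e\alpha+m'_e\beta,m+m_e)$, provided that this is a vertex. We call $m$ the \emph{column}. Columns have bounded size, and shifting $\mathcal G_s$ by $-m$ columns gives $\mathcal G_{s+m\alpha}$.

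The path $\pi$ gives a path in $\mathcal G_{t_0}$ that starts in column $0$ and repeats no vertex. Its column thus tends to $+\infty$ or to $-\infty$. Replacing $\alpha$ by $-\alpha$ if needed, we assume the former.

\emph{The gates.} An \emph{$L$-cut} of $\mathcal G_s$ is a set of vertices, in columns strictly between $-L$ and $L$, that meets every path from a column $\le-L$ to a column $\ge L$. Cuts exist, for instance with $L=B$. Let $k$ be the least size of a cut, over all $s$ and $L$, and fix an $L$-cut of size $k$ in some $\mathcal G_{s^*}$. Write it as $C(s^*)$, where
\[
C(s)=\{(q_i,s+\gamma_i,m_i): i\in[1..k]\},\qquad \gamma_i\in m_i\alpha+\beta\Int .
\]
Being an $L$-cut depends only on the columns in $[-L-B..L+B]$. The conditions $|t|\le\Theta$ and ``$e$ is optimal'' are closed in $t$. So for $s$ near $s^*$, adding $s^*-s$ to $t$ maps this finite part of $\mathcal G_s$ into $\mathcal G_{s^*}$. Hence the members of $C(s)$ that are vertices form an $L$-cut of $\mathcal G_s$, and by minimality all its members are vertices.

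Choose a half-open interval $J$ of such values $s$, so short that all return times to $J$ are at least $2L+B$. Put $g_i=\varphi_{q_i}\ee^{\gamma_i}$. Whenever $m\ge L$ and $t_0+m\alpha\equiv s\in J$, the path $\pi$ meets the shifted cut $C(s)$, and so visits one of the configurations $(q_i,g_i\ee^s)$. In particular, $k\ge1$.

\emph{Paths between the gates.} Let $s\in J$ return to $s'$ after $h$ steps, and let $C'$ be $C(s')$ shifted by $h$ columns. Every path of $\mathcal G_s$ from a column $\le-L$ to a column $\ge h+L$ contains a path from $C(s)$ to $C'$ within the columns $[-L-B..h+L+B]$. A set that meets all the latter paths is therefore a cut, for a larger $L$, and has at least $k$ vertices. By Menger's theorem, there are $k$ disjoint paths from $C(s)$ to $C'$ within these columns. Their lengths are bounded by a constant $\ell$, as return times are bounded.

Split $J$ into finitely many half-open intervals on which $h$ and $s'-s$ are constant, and fix one of them, $J_0$. A \emph{linkage} is a permutation $\tau$ together with paths $u_i$ of lengths in $[1..\ell]$, where $u_i$ goes from $q_i$ to $q_{\tau(i)}$ and has ratio $\ee^{s'-s}g_{\tau(i)}/g_i$. It is optimal at $s$ if each $u_i$ is optimal at $(q_i,g_i\ee^s)$. There are finitely many linkages, and we have shown that at every $s\in J_0$ one of them is optimal.

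\emph{Finitely many switches.} Consider two linkages $(\tau,u)$ and $(\tau',u')$. Let $\Delta_i,\Delta'_i\ge0$ be the slacks of $u_i,u'_i$, as functions of $\xi=\ee^s$. Then
\[
\Delta_i=(\text{an affine function})+F'_{\tau(i)}/P(u_i)-F_i ,
\]
and likewise for $\Delta'_i$, where $F_i=f_{q_i}(g_i\ee^s)$ and $F'_j=f_{q_j}(g_j\ee^{s'})$ are concave in $\xi$.

Define a permutation $i\mapsto i^+$ by $\tau'(i^+)=\tau(i)$, and let $O$ be one of its orbits. Going around $O$ from some $i_0$, choose positive numbers $w_i,w'_i$ such that $w'_{i^+}/P(u'_{i^+})=w_i/P(u_i)$ for all $i\in O$, and $w_i=w'_i$ for $i\ne i_0$. In
\[
\psi_O=\sum_{i\in O}(w_i\Delta_i-w'_i\Delta'_i),
\]
all the $F'_j$ cancel, as do all the $F_i$ except possibly $F_{i_0}$. So $\psi_O$ is concave or convex in $\xi$. Hence $J_0$ splits into finitely many points and open intervals, such that on each interval every $\psi_O$, for every pair of linkages, has a constant sign in $\{-1,0,1\}$.

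Suppose that two linkages are each optimal somewhere in one such interval. Their functions $\psi_O$ are then nonpositive at one point and nonnegative at another, so they vanish on the interval. As slacks are nonnegative, the two linkages are optimal at the same points of the interval. Since every point has an optimal linkage, one linkage is optimal on the whole interval. By continuity it is also optimal at the left endpoint. These linkages define a rotation scheme.

Finally, start $k$ lanes at a visit of $t_0+m\alpha$ to $J$ with $m\ge L$. Since the $\tau_s$ are permutations, these lanes occupy all the gates at every later visit. At each visit $\pi$ passes through a gate, so it meets one of the lanes infinitely often.
\end{proof}

\subsection{From lanes to reducible cycles}

The arithmetic part of the argument is the next theorem, which we prove in Section~\ref{sec:rational}.

\begin{thm}\label{thm:lane}
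Let $\pi$ be the lane from $(s_0,i_0)$ in a rotation scheme, with $s_0$ interior to $J$, and let $r_0=g_{i_0}\ee^{s_0}$. If $r_0$ and $x(\pi)+r_0y(\pi)$ are rational, then $x(\pi)$ and $y(\pi)$ are rational.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Assume that $\pi$ is optimal, has a rational value, and contains no reducible cycle. Let $(q_n,r_n)$ be its configurations, with $r_0=1$, and let $\pi_n$ be its suffixes. By \eqref{eq:split}, all the values $\val_{r_n}(\pi_n)$ are rational. The configurations are pairwise distinct, since a cycle of ratio $1$ is reducible.

\emph{The pairs $(q_n,z(\pi_n))$ are pairwise distinct.} Otherwise, let $c$ be the cycle between two equal pairs, the first at position $n$. Then $z(\pi_n)$ is the fixed point of the contraction that describes prefixing by $c$, so it equals $z(c^\omega)$. Thus $c^\omega$ is optimal at $(q_n,r_n)$, and hence at $(q_n,r_n\kappa(c)^j)$ for every $j\ge0$. Letting $j\to\infty$ shows that $c$ is reducible.

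\emph{The sequence $|\log r_n|$ is bounded.} Call an edge $e$ from $q$ to $q'$ \emph{tight} if $y_q=b(e)+y_{q'}/Q(e)$. A path that starts with a non-tight edge has $y\ge y_q+\eta$, for a fixed $\eta>0$. So only tight edges are optimal when $r>R=1+2U/\eta$. If $r_n$ is unbounded, then $\pi$ has segments on which $r$ stays above $R$ and grows by an arbitrarily large factor. Some such segment reaches a new maximum of $r$ twice at the same vertex $q$. The cycle $c$ in between has $\kappa(c)>1$ and only tight edges, so $y(c^\omega)=y_q$ and $c$ is reducible. Exchanging the roles of $x$ and $y$ bounds $1/r_n$.

\emph{The last component.} Eventually $\pi$ stays in one strongly connected component. A vertex that it visits infinitely often is visited with infinitely many values of $r$, all in a compact subset of $(0,\infty)$. This is impossible if the cycle ratios generate a group of rank at most one, which is discrete. It is also impossible if they lie on one side of $1$: the values of $r$ are then monotone, and decomposition into simple cycles bounds the ratios other than $1$ away from $1$. So the rank is two.

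Restrict the graph to this component. A suffix of $\pi$ is still optimal, and Lemma~\ref{lem:scheme} gives a lane that shares infinitely many gate configurations with it. Start the lane at one of them, with $s$ interior to $J$. By Theorem~\ref{thm:lane}, its $x$ and $y$ are rational. Deleting a first edge $e$ maps $x$ to $P(e)(x-a(e))$, which does not increase the denominator, and similarly for $y$. Hence $z$ takes finitely many values on the suffixes of the lane.

There are thus four distinct shared configurations with the same vertex $q$ and the same value of $z$ on the lane. By concavity, $f_q$ is affine between the two extreme ones. At the two middle ones, the suffixes of $\pi$ then have the same $z$, a contradiction.
\end{proof}

\section{Lanes with Rational Values}\label{sec:rational}

We prove Theorem~\ref{thm:lane}, and keep its assumptions throughout the section. The \emph{height} of a rational is the larger of the absolute values of its reduced numerator and denominator.

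For $s\notin J$, let $\tau_s$ be the identity and let $u_{s,i}$ be empty. The map
\[
T(s,i)=(s+\alpha,\tau_s(i))
\]
is a bijection of $(\Real/\beta\Int)\times[1..k]$ that preserves Lebesgue measure. The lane is the concatenation of the paths $u_{s,i}$ along the orbit of $(s_0,i_0)$, and \emph{time} refers to this orbit. Since $J$ is visited with bounded gaps, $h$ steps contribute $\asymp h$ edges, for large $h$. The circle is divided into some number $d$ of half-open arcs, on each of which $\tau_s$ and all the $u_{s,i}$ are constant.

Let $p_n/N_n$ be the convergents of $\alpha/\beta$, and let $\varepsilon_n=N_n\alpha-p_n\beta$. Recall that $|\varepsilon_n|\le\beta/N_{n+1}$, and that any $N_{n+1}$ consecutive points of an orbit of the rotation are at distance at least $|\varepsilon_n|$ from each other.

\subsection{Three close suffixes}

\begin{lem}\label{lem:three}
Suppose that for every $M$ there are $H\ge1$ and three distinct times, all at most $H$, at which the orbit lies in $J\times\{i\}$ for a common $i$, and the $x$-values of the three suffixes of the lane differ by at most $\ee^{-MH}$. Then $z(\pi)\in\Rat^2$.
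\end{lem}

\begin{proof}
Let $(q,r_l)$ and $(x_l,y_l)$, for $l=1,2,3$, be the three configurations and values of $z$. The $r_l$ are distinct and lie in a fixed compact subset of $(0,\infty)$. Optimality gives
\[
r_1(y_1-y_l)\le x_l-x_1\le r_l(y_1-y_l).
\]
So the $y_l$ differ by $O(\ee^{-MH})$, and $f_q(r_l)=x_1+r_ly_1+O(\ee^{-MH})$. The determinant with rows $(1,r_l,f_q(r_l))$ is therefore $O(\ee^{-MH})$. By \eqref{eq:split}, its entries are rationals of height $\ee^{O(H)}$. The implied constants do not depend on $M$, so for large $M$ the determinant vanishes.

The concave function $f_q$ is then affine around the middle point, with rational coefficients. So the corresponding suffix has a rational $z$, and hence so does $\pi$.
\end{proof}

\subsection{Unbounded partial quotients}

Suppose that $N_{n+1}/N_n$ is unbounded. Fix a large integer $M$, and take a large $n$ with $N_{n+1}\ge M^{2d+1}N$, where $N=N_n$. \emph{Round $j$} consists of the times in $[jN..(j+1)N-1]$. Call $j$ \emph{exceptional} if rounds $j$ and $j+1$ visit different sequences of arcs.

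If $j$ is exceptional, then for some time $m$ in round $j$ an endpoint of an arc lies between $s_0+m\alpha$ and $s_0+m\alpha+\varepsilon_n$. Each endpoint accounts for at most two times $m<N_{n+1}$. So at most $2d$ numbers $j<M^{2d+1}$ are exceptional. Hence, for some $j_0\in\{1,M,\dots,M^{2d}\}$, no $j\in[j_0..Mj_0-1]$ is exceptional.

All rounds in this range induce the same permutation of the gates and the same paths. At the times $(j_0+l\cdot k!)N$, for $l=0,1,2$, the orbit is thus at the same gate. It is in $J$ at these times, as $s_0$ is interior and $n$ is large. The three times are at most $H=(1+2\,k!)j_0N$, and the three suffixes agree for at least $(M-1-2\,k!)j_0N$ steps. Since $M$ is arbitrary, Lemma~\ref{lem:three} applies and proves Theorem~\ref{thm:lane} in this case.

\subsection{Bounded partial quotients}

Suppose now that $N_{n+1}/N_n$ is bounded. Long repetitions are no longer available. Instead, we cut the lane into blocks of length about $N=N_n$ and let $n$ grow. In the limit, $x$ and $y$ become power series in the reciprocal discount factors of the blocks. We show that the series for $x$ involves two more variables than the series for $y$. A rational relation between them then forces the series for $x$ to degenerate.

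\subsubsection{Blocks}
For large $n$, the interval $I=[s_0,s_0+|\varepsilon_n|+|\varepsilon_{n+1}|)$ lies in $J$. The first-return map of the rotation to $I$ exchanges two subintervals. They have return times $N_n,N_{n+1}$ and displacements $\varepsilon_n,\varepsilon_{n+1}$, and we call these returns of \emph{type} $1$ and $2$. The images of the two subintervals before their return tile the circle, so each endpoint of an arc subdivides $I$ at most once. Hence $I\times[1..k]$ splits into at most $k(d+2)$ intervals, on each of which the itinerary until the next return is constant. Number these intervals. The successive returns of our orbit then spell an infinite word $w^{(n)}$ over a fixed finite alphabet.

Fix a nonprincipal ultrafilter on $\Nat$. From now on, limits are taken along it, and statements about $n$ are meant for a set of $n$ in it. Let $w=w_0w_1\cdots$ be the letterwise limit of $w^{(n)}$. Delete a finite prefix of $w$, and the corresponding returns, so that every factor of length two of $w$ occurs infinitely often.

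Each letter $\sigma$ of $w$ has a path $u_\sigma$, called its \emph{block}, and a return time $h_\sigma\asymp N$. It also has an initial gate $i_\sigma$, a final gate $j_\sigma$ and a type $t_\sigma$, which do not depend on $n$. Define the following sequences of rationals, indexed by $n$:
\[
X_\sigma=\frac1{P(u_\sigma)},\qquad Y_\sigma=\frac{g_{i_\sigma}}{g_{j_\sigma}Q(u_\sigma)},\qquad Z_1=\ee^{-\varepsilon_n},\qquad Z_2=\ee^{-\varepsilon_{n+1}} .
\]
They have height $\ee^{O(N)}$ and involve only a fixed finite set of primes. The ratio of a block is determined by its two gate configurations, which gives
\[
X_\sigma=Y_\sigma Z_{t_\sigma}.
\]

For a fixed $\delta\in\Int^2\setminus\{0\}$, write $\delta_1\varepsilon_n+\delta_2\varepsilon_{n+1}=N'\alpha-p'\beta$. This number is $O(1/N)$, the pair $(N',p')$ is nonzero, and $N'=O(N)$. As $\alpha/\beta$ is badly approximable, it follows that
\begin{equation}\label{eq:bad}
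|\delta_1\varepsilon_n+\delta_2\varepsilon_{n+1}|\asymp 1/N\qquad\text{and}\qquad|N'|\asymp N .
\end{equation}
So the coordinates of $\omega=\lim(N\varepsilon_n,N\varepsilon_{n+1})$ are linearly independent over $\Rat$. Let $\nu_m\in\Nat^2$ count the letters of each type in $w_0\cdots w_{m-1}$. All returns lie in $I$, so
\begin{equation}\label{eq:strip}
\sup_m|\omega\cdot\nu_m|<\infty .
\end{equation}
In particular, both types occur in $w$.

\begin{lem}\label{lem:indep}
If a monomial $Y^\gamma Z^\delta$ with integer exponents does not depend on $n$, then $\delta=0$.
\end{lem}

\begin{proof}
Fix a prime $p$. We first show that $\lambda_p=\lim\ord_p Q(u_\sigma)/h_\sigma$ does not depend on $\sigma$. Let $A_h$ be the average of the function $(s,i)\mapsto\ord_pQ(u_{s,i})$ over $h$ steps of $T$. By the mean ergodic theorem, $\|A_h-A_{h'}\circ T^h\|_1\to0$ as $h,h'\to\infty$.

Let $\sigma\sigma'$ be a factor of $w$. Two of its occurrences start at the ends of an interval $I'$, all of whose points have the itinerary $\sigma\sigma'$. By \eqref{eq:bad}, $I'$ has length $\asymp1/N$. For $0<\eta<1$, the sets $T^jI'$ with $0\le j<\eta N$ are disjoint, so their total measure is bounded away from $0$ as $n$ grows. On these sets, $A_{h_\sigma}$ and $A_{h_{\sigma'}}\circ T^{h_\sigma}$ are within $O(\eta)$ of $\ord_pQ(u_\sigma)/h_\sigma$ and $\ord_pQ(u_{\sigma'})/h_{\sigma'}$, respectively. The limits for $\sigma$ and $\sigma'$ thus differ by $O(\eta)$ for every $\eta$, and are equal. Following $w$, all letters have the same limit.

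Put $h=\sum_\sigma\gamma_\sigma h_\sigma$. Then $\ord_pY^\gamma=-\lambda_ph+o(N)$ for each $p$, and $\sum_p\lambda_p\log p>0$. As $\log Y^\gamma$ is bounded, we get $h=o(N)$. Hence $\ord_pZ^\delta=o(N)$ for all $p$. Since $\ee^\alpha$ and $\ee^\beta$ are multiplicatively independent, the second part of \eqref{eq:bad} forces $\delta=0$.
\end{proof}

\subsubsection{A valued field}
We use Robinson's construction of a field of asymptotic numbers \cite{LR75}. For a real sequence $\xi=(\xi_n)$, let
\[
v(\xi)=\lim\frac{-\log|\xi_n|}{N_n}.
\]
The sequences with $v>-\infty$, modulo those with $v=\infty$, form a field. On it, $v$ is a non-archimedean valuation that is trivial on $\Rat$. Let $\mathbb K$ be its completion. We have $0<v(X_\sigma),v(Y_\sigma)<\infty$ and $v(Z_1)=v(Z_2)=0$. So every formal power series over $\Rat$ converges at $(X,Y)$.

We use four subfields of $\mathbb K$:
\begin{itemize}
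\item $K$ consists of the classes of rational sequences of height $\ee^{O(N)}$;
\item $L=\Rat(X,Y)=\Rat(Y,Z)$, which is contained in $K$;
\item $F$ is the fraction field of the ring $R$ of values of power series in $X,Y$ over $\Rat$;
\item $E\subseteq F$ is the fraction field of the ring of values of power series in $Y$ alone.
\end{itemize}

\begin{lem}\label{lem:free}
Elements of $K$ that are algebraically independent over $L$ are algebraically independent over $F$.
\end{lem}

\begin{proof}
Suppose that $\xi_1,\dots,\xi_l\in K$ are independent over $L$, but satisfy a relation of degree $g$ over $F$. There are $\mu(D')=\binom{D'+l}{l}$ monomials in $\xi$ of degree at most $D'$. They span over $F$ a space of dimension
\[
\mu'\le\mu(D')-\mu(D'-g)=o(\mu(D')).
\]
Choose a basis $b_1,\dots,b_{\mu'}$ of this space, scaled so that all these monomials lie in $\sum_iRb_i$.

Choose a transcendence basis of $L$ over $\Rat$ among the $X_\sigma,Y_\sigma$, and let $t$ be its size. Let $V_D$ be the $\Rat$-span of the products of the above monomials with the monomials of degree at most $D$ in this basis. Then $\dim_\Rat V_D\ge\mu(D')D^t/t!$. Each element of $V_D$ is represented by rationals with denominators $O(\ee^{C_1(D+D')N})$, where $C_1$ does not depend on $D$ or $D'$. So its valuation, if the element is nonzero, is at most $C_1(D+D')$.

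Let $R_j\subseteq R$ consist of the values of series of order at least $j$. Their valuations are at least $j\min_\sigma v(Y_\sigma)$. So there is an integer $C_2$, independent of $D'$, such that $V_D\cap\sum_iR_{C_2D}\,b_i=0$ for all large $D$. The space $R/R_j$ is spanned by the monomials in $X,Y$ of degree less than $j$. Its dimension is thus at most $C_3j^t$, by the growth of the Hilbert function of $\Rat[X,Y]$. Therefore
\[
\mu(D')D^t/t!\le\mu'\,C_3(C_2D)^t .
\]
This bounds $\mu'/\mu(D')$ away from $0$, independently of $D'$, a contradiction.
\end{proof}

We next use two theorems on $S$-units \cite[Theorems 1 and 2]{Eve84}. Fix $l$ and a finite set of primes, and consider nonzero integers $c_1,\dots,c_l$ composed of these primes.
\begin{itemize}
\item The equation $\sum c_i=0$ has finitely many solutions with no vanishing nonempty proper subsum, up to proportionality.
\item For each $\eta>0$ there is $C>0$ such that $|\sum c_i|\ge C\max|c_i|^{1-\eta}$ whenever no nonempty subsum vanishes.
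\end{itemize}

\begin{lem}\label{lem:embed}
Consider a formal power series in $Y$ whose coefficients are polynomials in $Z$ over $\Rat$, rearranged as $\sum_{\delta\in\Nat^2}g_\delta(Y)Z^\delta$. Its value in $\mathbb K$ is zero iff the value of every $g_\delta(Y)$ is zero.
\end{lem}

\begin{proof}
Call two monomials in $Y,Z$ equivalent if their quotient in $\mathbb K$ is a rational constant. Consider a finite combination of inequivalent monomials, with nonzero rational coefficients. By the first theorem, none of its nonempty subsums vanishes, as a minimal vanishing subsum would contain two equivalent monomials. Clear denominators, which are $\ee^{O(N)}$, and apply the second theorem with $\eta\to0$. It shows that the valuation of the combination is the least valuation of its terms.

Now group the terms of the series into equivalence classes. Only finitely many terms have valuation below any given bound. So each class is finite, and the value of the series is zero iff every class sums to zero. The same holds for each $g_\delta(Y)Z^\delta$. By Lemma~\ref{lem:indep}, all terms in a class have the same $\delta$, and the claim follows.
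\end{proof}

Thus the ring of values of these series embeds in the formal power series ring $E[[Z_1,Z_2]]$. In particular, the subfield $E(Z)$ of $F$ is a field of rational functions in two variables.

\subsubsection{Series supported in a strip}
We use the multivariate Newton--Puiseux theorem \cite{McD95,AI09}. Let $\overline E$ be an algebraic closure of $E$, and recall that $\omega$ has rationally independent coordinates. Consider the series over $\overline E$ whose exponents lie in some lattice $\frac1j\Int^2$, and in a translate of some rational polyhedral cone on which $\omega$ is positive except at $0$. The theorem states that these series form an algebraically closed field.

\begin{lem}\label{lem:strip}
Let $S_0,\dots,S_l\in E[[Z_1,Z_2]]$ have all their exponents in a strip $|\omega\cdot\delta|\le C$. Suppose that $\Psi(S_0,\dots,S_l)=0$, for a polynomial $\Psi$ over $E[Z]$ that is a product of nonzero linear forms over an algebraic closure of $E(Z)$. Then the $S_i$ are linearly dependent over $E(Z)$.
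\end{lem}

\begin{proof}
Expand the coefficients of the linear forms as above, using a common lattice $\Lambda$ and a common two-dimensional cone $\mathcal C$. The cone $\mathcal C+(\Real_{\ge0}^2\cap\omega^\perp)$ contains no line. So the series with exponents in $\Lambda$ and in a translate of this cone form an integral domain, which contains the $S_i$. Hence one of the forms vanishes: $\sum_i c_iS_i=0$, with the $c_i$ not all zero. Multiplying by a monomial, we may assume that all exponents of the $c_i$ lie in $\mathcal C$.

Call $\omega\cdot\delta$ the \emph{level} of an exponent $\delta$. Fix $C'\ge2C$ that exceeds the lowest level of each nonzero $c_i$. The set $\Lambda\cap\mathcal C$ has $\asymp D^2$ points of level at most $D$, and $O(D)$ points with level in $(D,D+C']$. So for large $D$ there is a nonzero $\phi$, supported on the former points, such that no $\phi c_i$ has a term with level in $(D,D+C']$.

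Let $\phi_i$ be the part of $\phi c_i$ of level at most $D$. If $c_i\ne0$, the lowest term of $\phi c_i$ has level at most $D+C'$, and so $\phi_i\ne0$. In the identity
\[
\sum_i\phi_iS_i=-\sum_i(\phi c_i-\phi_i)S_i ,
\]
all levels on the left are at most $D+C$, and all levels on the right exceed $D+C'-C\ge D+C$. So both sides vanish. The $\phi_i$ have finitely many terms. Separating the cosets of $\Int^2$ in $\Lambda$, and the coordinates in a basis of $\overline E$ over $E$, gives a nontrivial relation over $E(Z)$.
\end{proof}

\subsubsection{End of the proof of Theorem~\ref{thm:lane}}
Let $x_m\in\mathbb K$ be the $x$-value of the suffix of the lane that starts with the block $w_m$. Put
\[
a_\sigma=x(u_\sigma)\in K,\qquad \Pi_m=X_{w_0}\cdots X_{w_{m-1}},\qquad \Phi_\sigma=\sum_{m:\,w_m=\sigma}\Pi_m\in F .
\]
Then
\begin{equation}\label{eq:tail}
x_m=\sum_{j\ge m}a_{w_j}\Pi_j/\Pi_m ,\qquad\text{and in particular}\qquad x_0=\sum_\sigma a_\sigma\Phi_\sigma .
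\end{equation}
Likewise, the $y$-value $y_0$ of the suffix that starts with $w_0$ is a $K$-linear combination of power series in $Y$. By the assumption of the theorem and \eqref{eq:split}, the parameter $r$ of this suffix and its value $x_0+ry_0$ lie in $K$. Hence $x_0$ lies in the compositum $K'=K\cdot E(Z)$.

Choose a basis $S_0=1,S_1,\dots,S_l$ of the $E(Z)$-span of $1$ and the $\Phi_\sigma$, from among these elements. We claim that it remains linearly independent over $K'$.

Apply Lemma~\ref{lem:free} to a transcendence basis of $K$ over $L$. It shows that $K'$ and $F$ are algebraically independent over $E(Z)$, and they remain so after adjoining the algebraic closure of $E(Z)$. Algebraically independent extensions of an algebraically closed field are linearly disjoint \cite[Chapter VIII, \S4]{Lan02}. So a linear relation among the $S_i$ over $K'$ would give one over a finite extension of $E(Z)$. Its norm, with denominators cleared, is a polynomial $\Psi$ as in Lemma~\ref{lem:strip}. By Lemma~\ref{lem:embed}, the identity $\Psi(S_0,\dots,S_l)=0$ holds in $E[[Z_1,Z_2]]$. Now $\Pi_m$ is a nonzero element of $E$ times $Z^{\nu_m}$, so by \eqref{eq:strip} the $S_i$ are supported in a strip. Lemma~\ref{lem:strip} then contradicts the choice of the basis, proving the claim.

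By the claim, the condition $\sum_\sigma a_\sigma\Phi_\sigma\in K'$ is a homogeneous linear system in $(a_\sigma)$ with coefficients in $E(Z)$. So $(a_\sigma)$ is a $K'$-linear combination of vectors $(a'_\sigma)$ over $E(Z)$ for which $g=\sum_\sigma a'_\sigma\Phi_\sigma$ lies in $E(Z)$. Clearing denominators, we may assume that $g$ and the $a'_\sigma$ are polynomials in $Z$ whose coefficients are values of series in $Y$. Let $B$ bound their total degrees, over the finitely many vectors used.

For one such vector, define $x'_m$ by \eqref{eq:tail}, with $a'$ in place of $a$. In $E[[Z_1,Z_2]]$ we have
\[
\Pi_m\,x'_m=g-\sum_{j<m}a'_{w_j}\Pi_j .
\]
The right side is a polynomial of degree at most $m+B$, and $\Pi_m$ is a monomial of degree $m$. So $x'_m$ is a polynomial of degree at most $B$. It therefore equals the truncation of its defining series to degree $B$, which depends only on $w_m\cdots w_{m+B}$. By linearity, $x_m$ too depends only on this factor of $w$.

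Choose three positions at which the same factor of length $B+1$ occurs. They correspond to three times $O(N)$ at the same gate. The $x$-values of the three suffixes are equal in $\mathbb K$, which means that for every $M$ they differ by at most $\ee^{-MN}$ for a set of $n$ in the ultrafilter. Lemma~\ref{lem:three} now gives $z(\pi)\in\Rat^2$. This completes the proof of Theorem~\ref{thm:lane}, and with it of Theorems~\ref{thm:key} and~\ref{thm:main}. \qed

\section{Conclusions and Future Work}\label{sec:concl}

All four containment problems of integral NMDAs are now known to be undecidable. For the discount factors $2$ and $4$ the boundary is sharp: containment in one DMDA is decidable, and containment in the minimum of two is not. With up to three discount factors, tidiness of the containing automaton suffices for decidability, whatever its choice function.

The main remaining question is whether Theorem~\ref{thm:key} holds without narrowness. If so, our algorithm decides containment for all tidy NMDAs. In higher rank, the configurations with a bounded ratio no longer form a strip with finite cuts, and the proof of Lemma~\ref{lem:scheme} does not apply. Also, our termination proof gives no complexity bound. Finally, we do not know whether Proposition~\ref{prop:pair} extends to strict containment on infinite words, for instance for the factors $2$ and $3$.

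\end{document}
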